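\documentclass[prx, aps, twocolumn, floatfix, amsmath, longbibliography]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}

\def \br{\mathbf{r}}
\def \bp{\mathbf{p}}
\def \bq{\mathbf{q}}
\def \cD{\mathcal{D}}
\def \cS{\mathcal{S}}
\def \cK{\mathcal{K}}
\def \mB{\mathrm{B}}
\def \mcl{\mathrm{cl}}
\def \ideal{\mathrm{id}}

\begin{document}
\title{First and second sound across the BKT transition beyond the classical-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the velocities of first and second sound of the two-dimensional quantum Bose gas, on both sides of the Berezinskii-Kosterlitz-Thouless (BKT) transition, to next-to-leading order in the interaction $g$.
By integrating out the nonzero Matsubara modes we obtain the pressure through order $g^2$ and the superfluid density through order $g$, in terms of classical scaling functions that are already tabulated.
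This lowers the relative error of both velocities from $O(g)$ to $O(g^2)$, up to logarithms, with no cutoff and no adjustable parameter.
It also gives the first correction to the critical phase-space density, $\cD_c=\ln(380/g)+0.216\,g$, where $g$ is taken at the energy $4\pi e^{-\gamma}k_\mB T$.
For the parameters of Christodoulou {\it et al.}, Nature \textbf{594}, 191 (2021), the correction removes the steep rise of the upper velocity that the leading-order theory predicts on cooling.
The weak temperature dependence of this mode, seen in the experiment and in lattice simulations, is thereby accounted for within two-fluid hydrodynamics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A superfluid at nonzero temperature carries two sound waves, whose velocities are fixed by its equation of state and its superfluid density \cite{Landau}.
In two dimensions (2D) the superfluid density jumps at the Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{Berezinskii,KT,NK}, so that sound gives direct access to the critical behavior.
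Both modes have been observed in a uniform 2D gas of $^{39}$K atoms with the interaction strength $\tilde g=0.64$ \cite{Exp}.

The standard prediction for the two velocities \cite{Ozawa,Ota} combines Landau's equations with the scaling functions of a classical field, which Prokof'ev, Ruebenacker and Svistunov determined by Monte Carlo sampling \cite{PRS,PS}.
These functions describe the quantum gas at leading order in the interaction.
At the experimental coupling the resulting normal density becomes very small on cooling, and the prediction for the upper mode is unreliable for $T/T_c\lesssim0.75$ \cite{Ota,Exp}.
Bogoliubov thermodynamics \cite{Furutani} applies at low temperatures but not in the fluctuation region.
Vortex dynamics rounds off the discontinuities at nonzero frequency \cite{Wu}, and takes the equation of state as an input.

Singh and Mathey \cite{SM} simulated the experiment with a classical field on a lattice.
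They found an upper mode that is faster than Bogoliubov sound and depends only weakly on temperature.
This agrees with the measurement, including the range in which the hydrodynamic prediction does not.
The entropy of a classical field, however, is set by its lattice cutoff rather than by Bose statistics.
Quantum effects on the thermodynamics have since been studied numerically, by complex Langevin simulation at weak coupling \cite{Heinen} and by the functional renormalization group \cite{Rabahi}, building on Ref.~\cite{Rancon}.
The latter method reaches strong coupling, but rests on a truncation and reproduces the universal jump to a few percent.
To our knowledge, the first correction in a controlled expansion across the 2D transition has not been derived.

In this paper we derive this correction and use it to determine both sound velocities.
Our method is dimensional reduction \cite{Braaten,Baym}, which Arnold, Moore and Tom\'a\v{s}ik carried to second order for the transition temperature in three dimensions \cite{AMT}.
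In 2D we find that the first correction generates no new operator.
It only shifts three coefficients of the classical theory, which we calculate.
The existing Monte Carlo data therefore determine the quantum gas one order further than they have been used for.
The results are the equation of state in Eqs.~\eqref{eq:D}--\eqref{eq:S}, the critical point in Eqs.~\eqref{eq:Dc} and \eqref{eq:muc}, and the velocities in Eq.~\eqref{eq:v12}.

Sec.~\ref{sec:method} sets up the expansion, and Sec.~\ref{sec:match} determines its coefficients.
The equation of state follows in Sec.~\ref{sec:eos} and the sound modes in Sec.~\ref{sec:dsf}.
We evaluate them for the experimental parameters in Sec.~\ref{sec:comp} and summarize in Sec.~\ref{sec:conclusion}.

\section{System and methodology}\label{sec:method}
We set $\hbar=k_\mB=m=1$ and consider an infinite uniform gas with the Hamiltonian
\begin{equation}
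\hat H=\int d\br\,\Big[\tfrac12\nabla\hat\psi^\dagger\cdot\nabla\hat\psi+\tfrac{g_0}{2}\hat\psi^\dagger\hat\psi^\dagger\hat\psi\hat\psi\Big].
\end{equation}
The two-body scattering amplitude at the energy $-E$ is $g(E)=4\pi/\ln(E_b/E)$.
Here $E_b=4e^{-2\gamma}/a_{\rm 2D}^2$, $a_{\rm 2D}$ is the scattering length and $\gamma$ is Euler's constant.
We expand in
\begin{equation}\label{eq:g}
g\equiv g(E_T),\quad E_T=4\pi e^{-\gamma}T,\quad T\partial_Tg=\frac{g^2}{4\pi}.
\end{equation}
With a short-time cutoff $\tau_0\to0$, the vacuum bubble gives
\begin{equation*}
\frac1{g(E)}-\frac1{g_0}=\int_{\tau_0}^\infty\frac{d\tau\,e^{-E\tau}}{4\pi\tau}=\frac1{4\pi}\ln\frac{e^{-\gamma}}{E\tau_0}.
\end{equation*}
At second order, renormalization therefore amounts to replacing $g_0$ by $g$, and $\tau_0$ by $1/(4\pi T)$ in the divergent logarithm.

\subsection{Effective classical theory}
In the fluctuation region the static Matsubara component $\phi$ of the field has $|\phi|^2\sim T$, while the chemical potential $\mu$ and $\nabla^2$ are of order $gT$ \cite{PS}.
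Here and below, orders in $g$ are understood up to powers of $\ln(1/g)$.
The other components have frequencies of at least $2\pi T$, so integrating them out adds local terms to the free-energy density of $\phi$.

Consider such a term with $V$ vertices, $j$ powers of $|\phi|^2$, $k$ powers of $\nabla^2$ and $l$ powers of $\mu$.
By dimensional analysis it is of order $g^{V+k+l}T^2$.
Frequency conservation allows at most two static legs on a vertex that has a nonstatic leg, so that $j\le V$.
The leading-order interaction terms are of order $gT^2$, and we keep all terms with $V+k+l\le2$.
The only candidate for a gradient term has $V=k=1$.
It is absent, because the one-vertex self-energy does not depend on momentum.
Hence
\begin{equation}\label{eq:F}
\mathcal F=\tfrac12|\nabla\phi|^2-\nu|\phi|^2+\tfrac u2|\phi|^4-P_0+O(g^3T^2),
\end{equation}
with the statistical weight $\exp(-\int d\br\,\mathcal F/T)$.
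The same counting restricts the coefficients.
The difference $u-g$ is a multiple of $g^2$, and $\nu-\mu$ is a combination of $gT$, $g\mu$ and $g^2T$.
The constant $P_0$ is a combination of $T^2$, $\mu T$, $\mu^2$, $gT^2$, $g\mu T$ and $g^2T^2$.
In Sec.~\ref{sec:match} we show that
\begin{align}
u&=g\,(1+g/\pi),\label{eq:u}\\
\nu&=(1+g/2\pi)\,\mu+C_\nu\,g^2T,\label{eq:nu}\\
P_0&=\frac{\pi T^2}{12}-\frac{\mu^2}{8\pi}+C_P\,g^2T^2,\label{eq:P0}
\end{align}
with $C_\nu=-0.0855$ and $C_P\approx-0.015$.
The pressure of the gas is $P=P_0+P_\mcl(\nu,u)$, where $P_\mcl$ is the pressure of the field $\phi$.

A phase twist acts as a constant vector potential.
By gauge invariance it enters a local action only through covariant derivatives of $\phi$.
The superfluid density $n_s$ of the gas is therefore that of Eq.~\eqref{eq:F}, with a relative error $O(g^2)$.

\subsection{Classical scaling functions}
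Apart from a constant, the only ultraviolet divergence of the classical theory is the tadpole.
We subtract it such that, for $u=0$ and $\nu=-\Delta<0$,
\begin{equation}\label{eq:scheme}
\langle|\phi|^2\rangle=\ell\equiv\frac T{2\pi}\ln\frac{E_0}{\Delta},\quad P_\mcl=-\Delta\ell-\frac{T\Delta}{2\pi},
\end{equation}
with $E_0=T$. This is the normalization of Ref.~\cite{PS}, see Eq.~(30) there.

We use the following results of Refs.~\cite{PRS,PS}.
We write $\nu=uT[X+\pi^{-1}\ln(\xi_\mu/u)]$ and $\rho=\langle|\phi|^2\rangle$.
Then the transition is at $X=0$, and
\begin{align}
2u\rho-\nu&=uT\,\theta(X),\nonumber\\
2\rho^2-\langle|\phi|^4\rangle&=T^2q(X),\label{eq:PS}\\
n_s&=2Tf(X)/\pi.\nonumber
\end{align}
The functions $\theta$, $f$ and $\pi\sqrt q/2$ are independent of $u$ and are listed in Table~I of Ref.~\cite{PS}.
One has $f(0^+)=1$, and $f=0$ for $X<0$.
The first line is equivalent to
\begin{equation}\label{eq:r}
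r\equiv\frac\rho T=\frac1{2\pi}\ln\frac\xi u+\frac{\theta-\theta_0+X}{2},
\end{equation}
with $\xi=380(3)$, $\xi_\mu=13.2(4)$ and $\theta_0=\theta(0)=1.068(10)$.
Primes denote derivatives with respect to $X$, so that $r'=(1+\theta')/2$.

Our error estimates refer to fixed $X$, measured from the actual transition.
This matters because $f$ has a square-root cusp there, and the omitted terms displace it by $O(g^2)$.

\section{Matching to the quantum gas}\label{sec:match}
The coefficients in Eq.~\eqref{eq:F} are polynomials in $\mu$, and so are the same in both phases.
We determine them at $\mu=-\Delta$ with $gT\ll\Delta\ll T$, where both theories can be expanded in $g$.
In this section we set $T=1$ and $L=\ln(1/\Delta)=2\pi\ell$.

\subsection{Mean-field terms and quartic coupling}
The pressure, the density and the compressibility $\chi=\partial n/\partial\mu$ of the ideal gas are
\begin{align}
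P_\ideal&=\frac\pi{12}-\Delta\ell-\frac\Delta{2\pi}-\frac{\Delta^2}{8\pi}+O(\Delta^3),\nonumber\\
n_\ideal&=\ell+\frac\Delta{4\pi}+O(\Delta^2),\label{eq:ideal}\\
\chi_\ideal&=\frac1{2\pi\Delta}-\frac1{4\pi}+O(\Delta).\nonumber
\end{align}
Comparison with Eq.~\eqref{eq:scheme} gives the first two terms of Eq.~\eqref{eq:P0}.

At first order, the pressure of the quantum gas changes by
$-gn_\ideal^2=-g\ell^2+g\mu\ell/2\pi+O(g\Delta^2)$.
In the effective theory it changes by $-g\ell^2+\ell\,\delta\nu+\delta P_0$.
Thus $\delta\nu=g\mu/2\pi$ and $\delta P_0=0$ at this order.

The static four-point vertex at zero momentum is $g-g^2(\Pi+4\chi_\ideal)$.
The renormalized particle-particle bubble is
\begin{equation}
\Pi=\frac1{4\pi}\ln\frac{E_T}{2\Delta}+\frac1{2\pi}\int_\Delta^\infty\frac{dx}{x(e^x-1)}.
\end{equation}
To evaluate the integral we take $s\to0$ in
\begin{equation*}
\int_\Delta^\infty\frac{x^{s-1}dx}{e^x-1}=\Gamma(s)\zeta(s)-\frac{\Delta^{s-1}}{s-1}+\frac{\Delta^s}{2s}+O(\Delta^{s+1}),
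\end{equation*}
which gives $1/\Delta+\frac12\ln(e^\gamma\Delta/2\pi)+O(\Delta)$.
Hence $\Pi=1/(2\pi\Delta)+O(\Delta)$, and this cancellation is the reason for our choice of $E_T$.
The vertex becomes $g+g^2/\pi-5g^2/(2\pi\Delta)$.
Its classical counterpart is $u-5u^2/(2\pi\Delta)$, and Eq.~\eqref{eq:u} follows.

These coefficients suffice for the sound velocities at next-to-leading order.
The constants $C_\nu$ and $C_P$ complete the pressure and the entropy at order $g^2$.

\subsection{Self-energy}
The second-order static self-energy at zero momentum is $-4g^2n_\ideal\chi_\ideal-g^2Y/2\pi^2$, where
\begin{equation*}
Y=4\pi^2\int_0^1d\tau\int d\br\,G(\br,\tau)^2\,G(-\br,-\tau).
\end{equation*}
The propagators are $G(\br,\tau)=\sum_{j\ge0}K(\tau+j)$ and $G(-\br,-\tau)=\sum_{l\ge1}K(l-\tau)$, with $K(t)=e^{-\Delta t-\br^2/2t}/(2\pi t)$.
We label the three propagators by $j$, $k$ and $l$.
We perform the Gaussian integral over $\br$ and substitute $I=l+j$, $J=l+k$ and $t=l-\tau$, which yields
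\begin{equation}\label{eq:Y}
Y=\sum_{I,J\ge1}\int_0^{\min(I,J)}dt\,\frac{e^{-\Delta(I+J-t)}}{IJ-t^2}.
\end{equation}
For $I=J$ the integral is cut off at $t=J-\tau_0$.
The classical diagram $Y_\mcl\propto1/\Delta$ is the same expression with the sums replaced by integrals.

Let $y_J$ be the sum of the terms whose larger index is $J$, and let $\kappa=\Delta J$.
An off-diagonal term equals $\Phi(I/J,\kappa)/J$, where
\begin{equation*}
\Phi(x,\kappa)=\int_0^x dt\,\frac{e^{-\kappa(1+x-t)}}{x-t^2}.
\end{equation*}
At the endpoints, $\Phi(0,\kappa)=e^{-\kappa}$ and
$\Phi(1-\delta,\kappa)=-\frac12e^{-\kappa}\ln\delta+\Phi_1(\kappa)+O(\delta\ln\delta)$, which defines $\Phi_1$.
The diagonal term equals $[-\frac12e^{-\kappa}\ln(2\tau_0/J)+\Phi_1]/J$.
The Euler-Maclaurin formula, with Stirling's formula for the logarithmic endpoint, gives
\begin{equation*}
\frac1J\sum_{I=1}^{J-1}\Phi=\int_0^1\Phi\,dx-\frac{e^{-\kappa}[1+\frac12\ln(2\pi J)]+\Phi_1}{2J},
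\end{equation*}
up to $O(J^{-2}\ln J)$.
We add twice this sum to the diagonal term and set $\tau_0=1/4\pi$.
Both $\Phi_1$ and the logarithms cancel, leaving
\begin{equation*}
y_J=2\int_0^1\Phi(x,\kappa)\,dx-\frac{e^{-\kappa}}J+O(J^{-2}\ln J).
\end{equation*}

At $\kappa=0$ we have $\Phi=\varphi(x)\equiv\mathrm{artanh}(\sqrt x)/\sqrt x$, and the first term equals $4\ln2$.
For $\Delta\to0$ the sum of the first term over $J$ is therefore $Y_\mcl-2\ln2$, and the sum of the second is $-L$.
We obtain $Y-Y_\mcl\to-L-2\ln2+R$, with the convergent series
\begin{equation}\label{eq:R}
R=\sum_{J\ge1}\bigg[\frac2J\sum_{I=1}^{J-1}\varphi\Big(\frac IJ\Big)+\frac{2+\ln(8\pi J)}{2J}-4\ln2\bigg].
\end{equation}
Its first five terms are $-0.1605$, $-0.0468$, $-0.0226$, $-0.0134$ and $-0.0089$.
The next Euler-Maclaurin order gives $-(\frac1{24}\ln J+0.1544)/J^2$ for the later terms, which add $-0.0485$.
Thus $R=-0.301$.

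We now compare the terms of order $g^2\Delta^0$ in the inverse propagators.
For the quantum gas they are $g^2$ times
\begin{equation*}
\frac\ell\pi-\frac1{2\pi^2}-\frac{Y-Y_\mcl}{2\pi^2}.
\end{equation*}
In the effective theory they come from $-\nu+(u/\pi)\ln(1/|\nu|)$, and are $g^2$ times $-C_\nu+2\ell/\pi-1/2\pi^2$.
The logarithms agree, which is an independent check of Eq.~\eqref{eq:u}.
The constants give
\begin{equation}\label{eq:Cnu}
C_\nu=\frac{R-2\ln2}{2\pi^2}=-0.0855.
\end{equation}

\subsection{Pressure}
The second-order pressure is $g^2(2n_\ideal^2\chi_\ideal+P_2)$, with
\begin{align*}
P_2={}&-\frac1{4\pi}\int n_1n_2\ln\frac{|\bp_1-\bp_2|^2}{4E_T}\\
&+2\,\mathrm{PV}\!\int\frac{n_1n_2n_3}{(\bp_1-\bp_3)\cdot(\bp_2-\bp_3)}.
\end{align*}
The $n_i$ are Bose factors, and each momentum is integrated with the measure $d\bp_i/(2\pi)^2$.
We expand $n_1$, $n_2$ and $n_3$ in Boltzmann factors with the inverse temperatures $a,b,c=1,2,\dots$.

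In the first integral, the average of the logarithm is $\ln[(a+b)/(8\pi ab)]$.
In the second, we integrate over $\bp_3$ at fixed $\bq_i=\bp_i-\bp_3$.
With $N=a+b+c$, this leaves the weight
\begin{equation*}
\frac{2\pi}N\exp\Big[-\frac{A\bq_1^2+B\bq_2^2}2+C\,\bq_1\cdot\bq_2\Big],
\end{equation*}
where $A=a(b+c)/N$, $B=b(a+c)/N$ and $C=ab/N$.
The principal value of the exponential divided by $\bq_1\cdot\bq_2$ vanishes at $C=0$.
Its derivative with respect to $C$ is the Gaussian integral $(2\pi)^2/(AB-C^2)$.
Integrating over $C$, we find $16\pi^3P_2=\sum_NU_Ne^{-N\Delta}$, with
\begin{equation}\label{eq:UN}
U_N=\!\sum_{a+b=N}\!\frac{\ln(8\pi ab/N)}{ab}+4\!\!\sum_{a+b+c=N}\!\!\frac{\varphi\big(\frac{ab}{ab+cN}\big)}{ab+cN}.
\end{equation}
The classical value of $16\pi^3P_2$ is $7\zeta(3)/\Delta$, which follows from the Bessel integral $\int_0^\infty xK_0^4(x)\,dx=7\zeta(3)/8$.

At order $\Delta^0$, the term $2n_\ideal^2\chi_\ideal$ contributes $-\ell^2/2\pi+\ell/2\pi^2$.
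The coefficient of $g^2\Delta^0$ in the effective theory is $C_P+C_\nu\ell-\ell^2/\pi+\ell/2\pi^2$.
The matching condition is thus
\begin{equation*}
\sum_NU_Ne^{-N\Delta}\to\frac{7\zeta(3)}\Delta-2L^2+8\pi^2C_\nu L+16\pi^3C_P.
\end{equation*}
We define $\beta_N=N[U_N-7\zeta(3)]+4\ln N$ and $\beta=8\pi^2C_\nu-4\gamma=-9.057$. We also use
\begin{equation*}
\sum_N\frac{\ln N}Ne^{-N\Delta}\to\frac{(L-\gamma)^2}2+\frac{\pi^2}{12}+\gamma_1,
\end{equation*}
where $\gamma_1=-0.0728$ is the first Stieltjes constant. The result is
\begin{equation}\label{eq:CP}
16\pi^3C_P=\sum_{N\ge1}\frac{\beta_N-\beta}N-\frac{7\zeta(3)}2-2\gamma^2-\frac{\pi^2}3-4\gamma_1,
\end{equation}
where the sum is taken with the weight $e^{-N\Delta}$ and $\Delta\to0$.

For $N=1,\dots,8$, Eq.~\eqref{eq:UN} gives $-\beta_N=8.414$, $8.994$, $9.097$, $9.126$, $9.136$, $9.138$, $9.137$ and $9.136$.
For $N\ge2$ these values lie within $1\%$ of $-\beta$.
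This tests $u$ and $C_\nu$ against a diagram that was not used to derive them.
The eight terms contribute $0.594$ to the sum in Eq.~\eqref{eq:CP}.
We estimate the remainder as $-0.13$ by extrapolating $\beta_N-\beta\approx(0.39-0.49\ln N)/N$.
This gives $C_P\approx-0.015$, of which the extrapolated part is $2\%$.

\section{Equation of state}\label{sec:eos}
\subsection{Fluctuation region}
We first express $P_\mcl$ through the tabulated functions.
A rescaling of lengths shows that $P_\mcl$ is homogeneous of degree one in $(\nu,u,E_0)$ at fixed $T$.
A change of $E_0$ adds $\delta\ell=(T/2\pi)\,\delta\ln E_0$ to every tadpole.
This is equivalent to adding $(2u|\phi|^2-\nu)\,\delta\ell$ to $\mathcal F$.
Euler's relation then reads
\begin{align}
P_\mcl&=\nu\rho-\frac u2\langle|\phi|^4\rangle-\frac T{2\pi}(2u\rho-\nu)\nonumber\\
&=uT^2\Big[r^2-r\theta+\frac q2-\frac\theta{2\pi}\Big].\label{eq:Pcl}
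\end{align}
No integration of the density is required.

The condition $\partial P_\mcl/\partial\nu=\rho$ now implies
\begin{equation}\label{eq:qprime}
q'=2\theta r'+\theta'/\pi .
\end{equation}
The data of Ref.~\cite{PS} satisfy this identity.
Between $X=-0.2556$ and $0.2444$ the tabulated $q$ increases by $1.58$.
The right-hand side also integrates to $1.58$, with Simpson's rule for $\int\theta\,dX$.

We introduce the dimensionless quantities $\cD=2\pi n/T$, $\cD_s=2\pi n_s/T$, $\cK=2\pi\chi$ and $\cS=2\pi s/T$, where $s$ is the entropy density.
Differentiating $P=P_0+P_\mcl$ with respect to $\mu$ gives
\begin{equation*}
n=\rho+\frac{2g\rho-\mu}{4\pi},\qquad\chi=\Big(1+\frac g{2\pi}\Big)^2\frac{r'}u-\frac1{4\pi}.
\end{equation*}
By Eq.~\eqref{eq:PS}, $2g\rho-\mu=gT\theta+O(g^2T)$.
Since $P/T^2$ depends only on $\mu/T$ and $g$, Eq.~\eqref{eq:g} gives
\begin{equation*}
Ts=2P-\mu n+\frac{g^2}{4\pi}\,\partial_gP,
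\end{equation*}
with $\partial_gP=-\frac12\langle|\phi|^4\rangle+O(gT^2)$.
Inserting Eq.~\eqref{eq:Pcl}, we arrive at
\begin{align}
\cD&=2\pi r+\tfrac12g\theta+O(g^2),\label{eq:D}\\
\cD_s&=4f+O(g^2),\label{eq:Ds}\\
\cK&=2\pi r'/g-\tfrac12+O(g),\label{eq:K}\\
\cS&=\frac{\pi^2}3+2\pi u\Big(q-r\theta-\frac\theta\pi\Big)\nonumber\\
&\quad-g^2\Big[\frac{2r^2-q}4-2\pi C_\nu r-4\pi C_P\Big]+O(g^3).\label{eq:S}
\end{align}
Here $r$ is given by Eq.~\eqref{eq:r} with $u=g(1+g/\pi)$.
Setting $X=0$ yields the critical point,
\begin{align}
\cD_c&=\ln\frac\xi g+\Big(\frac{\theta_0}2-\frac1\pi\Big)g+O(g^2),\label{eq:Dc}\\
\frac{\mu_c}T&=\frac g\pi\Big[\Big(1+\frac g{2\pi}\Big)\ln\frac{\xi_\mu}g-0.050\,g\Big]+O(g^3),\label{eq:muc}
\end{align}
where $\theta_0/2-1/\pi=0.216(5)$ and $0.050=1/\pi+\pi C_\nu$.
The term $g\theta/2$ appears in $\cD$ but not in $\cD_s$, so it belongs entirely to the normal component $\cD_n=\cD-\cD_s$.

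\subsection{Bogoliubov limit}
We fixed all coefficients in the normal gas, so the superfluid side provides an independent test.
For $y=\mu/T\gg g$, Bogoliubov theory \cite{Popov,Mora} and Landau's formula for the normal density give
\begin{align*}
P&=\frac{\mu^2}{8\pi}\Big[\ln\frac{E_b}\mu-\frac12\Big]+\frac{T^2}{2\pi}\int_0^\infty\!dx\,\frac{\sqrt{x^2+y^2}-y}{e^x-1},\\
\cD_n&=\int_0^\infty\!dx\,\frac{1-y^3(x^2+y^2)^{-3/2}}{e^x-1}.
\end{align*}
For $y\ll1$ the first integral equals
\begin{equation*}
\frac{\pi^2}6+y(\ln2y-1)+\frac{y^2}4\Big[\ln\frac y{4\pi}+\gamma-\frac12\Big]+O(y^3).
\end{equation*}
The terms of $P$ proportional to $\mu^2$ add up to $\mu^2/2g-\mu^2/8\pi$.
This is what Eqs.~\eqref{eq:u}--\eqref{eq:P0} give for the saddle-point value $\nu^2/2u+P_0$.

The second integral equals
\begin{equation}\label{eq:Landau}
\cD_n=1-\ln2y+\frac y2-\frac{y^2}{12}+O(y^3).
\end{equation}
For $X\gg1$ one has $2\pi r=2\pi\theta-\ln(2u\theta)$ and $4f=2\pi\theta-1$ \cite{PS}, while $y\simeq g\theta$.
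Eqs.~\eqref{eq:D} and \eqref{eq:Ds} then reproduce the first three terms of Eq.~\eqref{eq:Landau}.
The leading-order theory contains only $1-\ln2y$, which turns negative at $y=e/2$.
This explains the unphysical $n_s>n$ noted in Ref.~\cite{Ota}.
With the third term the expression is positive for all $y$.
Our expansion thus joins onto Bogoliubov theory in the range $g\ll y\ll1$, and the latter takes over at lower temperatures.

\section{Dynamic structure factor}\label{sec:dsf}
At long wavelengths, two-fluid hydrodynamics gives the density response \cite{Landau,Hu}
\begin{equation}\label{eq:chi}
\chi_{nn}(k,\omega)=nk^2\,\frac{\omega^2-v_0^2k^2}{(\omega^2-v_1^2k^2)(\omega^2-v_2^2k^2)}.
\end{equation}
The velocities $v_{1,2}$ solve $v^4-(v_S^2+v_0^2)v^2+v_T^2v_0^2=0$, with
\begin{equation*}
v_T^2=\frac n\chi,\quad v_S^2=v_T^2+\frac{T(n\partial_n\sigma)^2}{c_v},\quad v_0^2=\frac{T\sigma^2\cD_s}{c_v\cD_n}.
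\end{equation*}
Here $\sigma(n,T)=\cS/\cD$ is the entropy per particle and $c_v=T\partial_T\sigma$.

The entropy $\sigma$ depends on $n$ and $T$ only through $\cD$ and $g$.
Therefore $c_v=-n\partial_n\sigma+(g^2/4\pi)\,\partial_g\sigma|_\cD$.
The last derivative is of order one, so the running of $g$ contributes only at $O(g^2)$.
To this accuracy, $v_S^2=v_T^2+Tc_v$ and
\begin{equation}\label{eq:cv}
c_v=\sigma-\cS'/\cD'.
\end{equation}
With Eq.~\eqref{eq:qprime}, the derivatives are
\begin{align*}
\cD'&=2\pi r'+g\theta'/2,\\
\cS'&=2\pi u(\theta r'-r\theta')-g^2\big[rr'-q'/4-2\pi C_\nu r'\big].
\end{align*}
We define $z_T=\cD/\cK$, $z_0=\sigma^2\cD_s/(c_v\cD_n)$ and $Z=z_T+c_v+z_0$.
The two sound velocities are then
\begin{equation}\label{eq:v12}
v_{1,2}^2=\frac T2\Big[Z\pm\sqrt{Z^2-4z_Tz_0}\,\Big]\big[1+O(g^2)\big].
\end{equation}
This is our main result.
The error estimate holds because $z_T$, $z_0$ and $c_v$ each have a relative error $O(g^2)$, and because the roots are well separated, with $z_T=O(g)$ and $Z=O(1)$.
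It holds on both sides of the transition, and so covers the discontinuities at $T_c$.

To display the structure of Eq.~\eqref{eq:v12}, we expand it to first order in $z_T$ and $\alpha=\mu/T\simeq g(2r-\theta)$.
Eq.~\eqref{eq:cv} gives $c_v=\sigma+\alpha-z_T+O(g^2)$, and hence
\begin{align}
\frac{v_1^2}T&\simeq\frac1{\cD_n}\Big[\cS+\alpha(\cD_n-\cD_s)+\frac{\cD_s^2}\cK\Big],\label{eq:v1}\\
\frac{v_2^2}T&\simeq\frac{\cD_s}\cK\Big[1-\frac{\cD_n}\cS\Big(2\alpha-\frac{\cD+\cD_s}\cK\Big)\Big].\label{eq:v2}
\end{align}
The leading terms $v_1^2=\pi^2T/(3\cD_n)$ and $v_2^2=n_s/\chi$ are the known weak-coupling limits \cite{Ota}.
The lower branch is the Bogoliubov mode of Ref.~\cite{SM}.
The estimate $v_2^2=gn_s$ used there is recovered at weak coupling for $X\gg1$, where $r'\to1$, whereas $r'\approx1.3$ at the transition.
The upper branch is governed by $\cD_n$, which makes it sensitive to the term $g\theta/2$.

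For $\omega\ll T$ the dynamic structure factor is proportional to $-\mathrm{Im}\,\chi_{nn}/\omega$.
By Eq.~\eqref{eq:chi}, the lower mode carries the fraction
\begin{equation}\label{eq:W}
W_2=\frac{v_1^2-v_T^2}{v_1^2-v_2^2}
\end{equation}
of its weight \cite{Hu,Ota}.
Above $T_c$ one has $v_2=0$, and $W_2$ is the weight of the diffusive peak.

\begin{table*}[t]
\caption{Sound modes for $\tilde g=0.64$ and $n=3\,\mu\mathrm m^{-2}$.
The first block is the input from Ref.~\cite{PS}, with $\theta'$ obtained from finite differences and $q(0)$ from interpolation.
The second block follows from Eqs.~\eqref{eq:D}--\eqref{eq:S}, \eqref{eq:cv}, \eqref{eq:v12} and \eqref{eq:W}.
The third block is the leading-order (LO) result for the same input.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$X$ & $0.4944$ & $0.2444$ & $0.0944$ & $0^+$ & $0^-$ & $-0.1056$\\
$\theta$ & 1.734 & 1.415 & 1.208 & 1.068 & 1.068 & 0.885\\
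$\theta'$ & 1.25 & 1.34 & 1.41 & 1.6 & 1.6 & 1.75\\
$q$ & 3.177 & 2.180 & 1.642 & 1.331 & 1.331 & 0.986\\
$f$ & 2.37 & 1.823 & 1.433 & 1 & 0 & 0\\
\hline
$T/T_c$ & 0.63 & 0.77 & 0.89 & $1^-$ & $1^+$ & 1.18\\
$g$ & 0.665 & 0.672 & 0.678 & 0.682 & 0.682 & 0.688\\
$\cD$ & 10.38 & 8.48 & 7.28 & 6.49 & 6.49 & 5.51\\
$\cD_n$ & 0.90 & 1.19 & 1.55 & 2.49 & 6.49 & 5.51\\
$\cS$ & 2.25 & 2.40 & 2.52 & 2.63 & 2.63 & 2.79\\
$c_v$ & 0.292 & 0.385 & 0.466 & 0.569 & 0.569 & 0.698\\
$z_T$ & 1.025 & 0.812 & 0.682 & 0.566 & 0.566 & 0.457\\
$v_1/v_\mB$ & 1.45 & 1.50 & 1.53 & 1.46 & 1.31 & 1.43\\
$v_2/v_\mB$ & 0.86 & 0.79 & 0.71 & 0.53 & 0 & 0\\
$W_2$ & 0.83 & 0.80 & 0.77 & 0.69 & 0.50 & 0.60\\
\hline
$T/T_c$ (LO) & 0.64 & 0.77 & 0.90 & $1^-$ & $1^+$ & 1.17\\
$\cD_n$ (LO) & 0.55 & 0.95 & 1.39 & 2.39 & 6.39 & 5.48\\
$v_1/v_\mB$ (LO) & 2.12 & 1.81 & 1.68 & 1.51 & 1.28 & 1.40\\
$v_2/v_\mB$ (LO) & 0.90 & 0.83 & 0.75 & 0.56 & 0 & 0\\
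\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Comparison to experiments}\label{sec:comp}
The experiment of Ref.~\cite{Exp} has $\tilde g=0.64$, $n=3\,\mu\mathrm m^{-2}$ and the transverse trap frequency $\omega_z/2\pi=5.5\,$kHz.
For tight confinement the coupling is \cite{Petrov,Bloch}
\begin{equation}
\frac1g=\frac1{\tilde g}+\frac1{4\pi}\ln\frac{0.905\,\omega_z}{\pi E_T}=\frac1{0.64}+\frac1{4\pi}\ln\frac{10.8\,\mathrm{nK}}T,
\end{equation}
and the temperature is $T=235\,\mathrm{nK}/\cD$.
We neglect further effects of the transverse motion.
Eq.~\eqref{eq:D} gives $\cD_c=6.49$, close to the leading-order value $6.39$.
The corresponding $T_c=36(6)\,$nK, with the uncertainty set by that of the density, is compatible with the measured $42(4)\,$nK.

In Table~\ref{tab} we evaluate Eq.~\eqref{eq:v12} in units of the Bogoliubov velocity $v_\mB=\sqrt{\tilde gn}$.
We keep all terms of Eq.~\eqref{eq:S}.
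For comparison we list the leading-order result.
It is obtained by setting $u=g=\tilde g$ and dropping the term $g\theta/2$ in $\cD$, the term $-1/2$ in $\cK$ and the square bracket in $\cS$.

At leading order, $v_1/v_\mB$ rises from $1.51$ at the transition to $2.12$ at $T/T_c=0.64$.
With the correction it stays between $1.45$ and $1.53$ over the same range, because the normal density is larger and the entropy is smaller.
Including the normal phase, all entries lie within $8\%$ of $1.42\,v_\mB$.
This is the weak temperature dependence that was measured in Ref.~\cite{Exp} and simulated in Ref.~\cite{SM}.
It does not require a departure from hydrodynamics.

The lower velocity decreases to $0.53\,v_\mB$ at the transition.
The lower mode carries most of the spectral weight in the superfluid phase, as in the spectrum shown at $T/T_c\approx0.8$ in Ref.~\cite{SM}.
The upper velocity jumps by about $0.15\,v_\mB$.
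Both jumps refer to an infinite system at $k\to0$, and are rounded at finite size and frequency \cite{Wu,SM}.

Ref.~\cite{Exp} quotes leading-order jumps of about $0.1\,v_\mB$ and $0.45\,v_\mB$, which are smaller than our leading-order entries.
We have not traced this difference.
Leading-order treatments can differ at $O(g^2)$ in the pressure, which we fix through Eq.~\eqref{eq:Pcl}.

The experimental coupling is not small, so we estimate the omitted terms in two ways.
First, we replace $g$ by $u$ in the last terms of Eqs.~\eqref{eq:D} and \eqref{eq:S}, which is a change of higher order.
This lowers $v_1$ by $3\%$ and $v_2$ by $7\%$ just below $T_c$, and both by $11\%$ in the coldest column.
Second, we add the term $-y^2/12$ of Eq.~\eqref{eq:Landau} to $\cD_n$, with $y=g\theta$.
This raises $v_1$ by $5\%$ in the coldest column.
These figures are estimates rather than bounds.
For $v_1$ in that column they are well below the difference between the two orders, while for $v_2$ that difference is not resolved.
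In addition, an uncertainty of $0.1$ in $\theta'(0)$ changes $v_2(T_c^-)$ by $0.02\,v_\mB$.
Our comparison with the measured velocities concerns their reported trend, and is not a fit to individual data points.

\section{Conclusions}\label{sec:conclusion}
We have derived the velocities of first and second sound of the 2D Bose gas across the BKT transition at next-to-leading order in the interaction.
The calculation consists of a perturbative matching of the quantum gas to a classical field.
Its other inputs are Landau's equations and the published classical scaling functions.
The matching also gives the pressure through second order, and the corrections to the critical density and chemical potential.
We have checked its coefficients by comparing the vertex, the self-energy and the pressure, and by recovering Bogoliubov theory in the superfluid phase.

The correction that matters most for sound is the contribution $g\theta/2$ to the normal phase-space density.
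Together with the reduced entropy, it accounts for the weak temperature dependence of the upper mode without reference to a lattice cutoff.
Our results do not address damping, or the frequency shifts under strong driving found in Ref.~\cite{SM}.
They provide the linear-response values against which such shifts can be measured, and a weak-coupling benchmark for numerical methods \cite{Heinen,Rabahi}.
The next order generates the operators $|\phi|^6$ and $(\nabla|\phi|^2)^2$, whose effect is not contained in the existing tables.

\end{document}
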